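\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title{A short proof of Le~Meur's theorem on the universal cover\\
of a monomial triangular algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be a connected finite dimensional monomial algebra whose quiver $Q$
has neither oriented cycles nor multiple arrows. Le~Meur proved that the
Galois covering of $A$ with group $\pi_1(Q)$ is universal. We give a short
elementary proof, valid over any field. It rests on one fact: for any group
grading of $A$, sending each arrow to its leading homogeneous component
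defines an automorphism of $A$.
\end{abstract}

\section*{Introduction}

Let $A$ be a basic connected finite dimensional algebra over a field $k$.
Since the work of C.~Riedtmann (\cite{riedtmann}) and of K.~Bongartz and
P.~Gabriel (\cite{bongartz_gabriel,gabriel}), Galois coverings $\cC\to A$
have been a standard tool for describing $A$-modules. R.~Mart\'inez-Villa and
J.~A.~de~la~Pe\~na (\cite{mvdlp}) attached such a covering to every
presentation $A\simeq kQ/I$. It depends on the presentation, and one asks
whether a single covering dominates all the connected Galois coverings of $A$.
For $k$ algebraically closed, P.~Le~Meur gave a positive answer in two cases.
The first is that of quivers without double bypass in characteristic zero
(\cite{lemeur_bypass}). The second is the following theorem
(\cite[Thm.~1]{lemeur}), of which we give a new proof. In our statement the
field is arbitrary, and local boundedness of $\cC$ need not be assumed.

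\begin{thm}\label{main}
Let $Q$ be a finite connected quiver with neither oriented cycles nor multiple
arrows, let $I_0$ be an admissible ideal of $kQ$ generated by paths, and let
$A=kQ/I_0$. Denote by $\widehat{\cC}\to A$ the Galois covering with group
$\pi_1(Q)$ attached to this presentation. If $F\colon\cC\to A$ is a Galois
covering with group $G$ and $\cC$ is connected, then there is a commutative
diagram
\[
\xymatrix{
\widehat{\cC}\ar[r]^{P}\ar[d] & \cC\ar[d]^{F}\\
A\ar[r]^{\varphi}_{\sim} & A
}
\]
in which $\varphi$ is an automorphism fixing every vertex, and $P$ is a Galois
covering with group a normal subgroup $N$ of $\pi_1(Q)$ that fits into an exact
sequence $1\to N\to\pi_1(Q)\to G\to 1$.
\end{thm}

Multiple arrows must be excluded, by an example of C.~Geiss and de~la~Pe\~na
which is reproduced in the introduction of \cite{lemeur}.

The proof in \cite{lemeur}, which is the only earlier one we know of, compares
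all the presentations of $A$. It orders the bypasses of $Q$, establishes a
normal form for products of transvections, and uses Gr\"obner bases to single
out an automorphism of $kQ$ for each presentation. This produces paths in a
quiver of homotopy relations, and the theorem then follows by the covering
arguments of \cite{lemeur_bypass}. We use none of these steps, and we do not
reprove these intermediate results.

Our strategy is to read $\varphi$ directly from $F$. There are three steps.
\begin{enumerate}
\item The covering $F$ defines a $G$-grading of $A$. Each arrow $\alpha$ has
exactly one homogeneous component $\alpha'$ outside the square of the radical.
\item The elements $\alpha'$ satisfy the relations of $I_0$, so that
$\alpha\mapsto\alpha'$ defines an automorphism $\varphi$.
\item The lifts of the $\alpha'$ present $\cC$ by a covering of the graph $Q$,
and the theorem reduces to the corresponding fact for graphs.
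\end{enumerate}
The difficulty lies in the second step, which fails for arbitrary homogeneous
representatives of the arrows. For instance, take the quiver
\[
\xymatrix@=14pt{
&2\ar[rd]^{c}&&\\
1\ar[ru]^{b}\ar[rr]_{a}&&3\ar[r]_{d}&4
}
\]
with $I_0=\langle da\rangle$, as in \cite{lemeur}, and the trivial grading.
Then $a+cb$ is homogeneous and congruent to $a$ modulo the square of the
radical, but $d(a+cb)\neq0$. What makes the argument work is that $\alpha'$ is
a component of $\alpha$ itself.

The first and third steps use known ideas. The correspondence between
coverings and gradings is due to E.~L.~Green (\cite{green}), and to C.~Cibils
and E.~N.~Marcos (\cite{cibils_marcos}) for $k$-categories. Cibils,
M.~J.~Redondo and A.~Solotar (\cite{crs}) constructed universal gradings of
categories generated by their one-dimensional morphism spaces; there the
generators are homogeneous from the start. Homogeneous representatives of the
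arrows of a quiver without multiple arrows appear, for positive gradings, in
\cite[Lem.~2.14]{bogdanic}. The closest result to our second step is B.~Xing's
\cite[Lem.~2.7]{xing}, which adapts a monomial presentation to a positive
$\mathbb Z$-grading. It relies on the conjugacy of maximal tori, which does not
apply to gradings by arbitrary groups. Finally, testing a monomial ideal one
arrow at a time is a device already present in
\cite[Lem.~3.2, Lem.~3.3]{lemeur}. Our contribution is the explicit formula for
$\varphi$, together with Lemma~\ref{key}, which justifies it.

Section~1 collects standard facts on coverings. The automorphism $\varphi$ is
constructed in Section~2, and Theorem~\ref{main} is deduced in Section~3.

\section{Basic definitions}

Throughout, $Q$, $I_0$ and $A$ are as in Theorem~\ref{main}. Categories and
functors are $k$-linear. We write $\cC_0$ for the set of objects of $\cC$ and
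$\cC(x,y)$ for the space of morphisms $x\to y$. Paths are composed from right
to left, $|u|$ is the length of the path $u$, and $e_x$ is the trivial path at
$x$. We regard $A$ as the category with objects the vertices of $Q$ and with
$A(x,y)=e_yAe_x$. A path and its class in $A$ are denoted by the same letter.
Since $I_0$ is monomial, the paths outside $I_0$ form a basis of $A$.

\medskip
\noindent\textbf{Galois coverings.}
Let a group $G$ act on a category $\cC$, freely on objects, and let
$F\colon\cC\to\cB$ satisfy $Fg=F$ for all $g\in G$. One calls $F$ a Galois
covering with group $G$ if it is a quotient of $\cC$ by $G$, that is, if every
$G$-invariant functor on $\cC$ factors uniquely through $F$. The quotient is
realised by the orbit category, whose objects are the orbits and whose space of
morphisms $Gx\to Gy$ is identified with $\bigoplus_{g}\cC(gx,y)$ (see
\cite[3.1]{gabriel}, \cite{cibils_marcos}). Hence $F$ is a Galois covering if
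and only if it induces a bijection $\cC_0/G\to\cB_0$ and isomorphisms
\begin{equation}\label{cov}
\bigoplus_{g\in G}\cC(gx,y)\xrightarrow{\ \sim\ }\cB(Fx,Fy)
\qquad(x,y\in\cC_0).
\end{equation}
In particular, Galois coverings are faithful.

\medskip
\noindent\textbf{Gradings.}
A $G$-grading of $A$ is a vector space decomposition $A=\bigoplus_{g\in G}A_g$
such that $A_hA_g\subseteq A_{hg}$ and every $e_x$ lies in $A_1$. A subspace is
graded if it contains the homogeneous components of its elements. Sums and
products of graded subspaces are graded.

Let $F\colon\cC\to A$ be a Galois covering with group $G$. Choose an object
$\tilde x$ over each vertex $x$, and set
$A_g=\bigoplus_{x,y}F(\cC(g\tilde x,\tilde y))$. By \eqref{cov} and the
invariance of $F$, we have $A=\bigoplus_gA_g$, and $F$ restricts to
isomorphisms
\begin{equation}\label{lift}
\cC(hg\tilde x,h\tilde y)\xrightarrow{\ \sim\ }e_yA_ge_x\qquad(g,h\in G).
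\end{equation}
Elements of $e_yA_ge_x$ and $e_zA_he_y$ lift to composable morphisms
$hg\tilde x\to h\tilde y\to\tilde z$, so their product lies in $A_{hg}$. Also
$e_x=F(\mathrm{id}_{\tilde x})\in A_1$. Thus $F$ defines a $G$-grading of $A$.

\medskip
\noindent\textbf{Coverings of quivers.}
A morphism of quivers $p\colon\Delta'\to\Delta$ is a Galois covering with group
$H$ if $H$ acts on $\Delta'$, freely on vertices, and $p$ identifies $\Delta$
with the orbit quiver. Given an ideal $I$ of $k\Delta$ generated by paths, let
$p^*I$ be the ideal of $k\Delta'$ spanned by the paths whose image lies in $I$.
Then the induced functor
\begin{equation}\label{linear}
\bar p\colon k\Delta'/p^*I\longrightarrow k\Delta/I
\end{equation}
is a Galois covering with group $H$. Indeed, a path of $\Delta$ has a unique
lift with prescribed target, so the map \eqref{cov} for $\bar p$ matches the
bases of nonzero paths.

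Let $\pi\colon\widetilde Q\to Q$ be the universal cover of the underlying graph
of $Q$, with the induced orientation. It is a Galois covering with group
$\pi_1(Q)$. For the monomial ideal $I_0$, the covering $\widehat{\cC}\to A$ of
\cite{mvdlp} is $\bar\pi\colon k\widetilde Q/\pi^*I_0\to A$. We shall use the
following textbook property of $\pi$ (\cite[\S1.3]{hatcher}).
\begin{itemize}
\item[$(\ast)$] If $q\colon Q'\to Q$ is a Galois covering of quivers with group
$G$ and $Q'$ is connected, then $\pi=qp$, where $p\colon\widetilde Q\to Q'$ is
a Galois covering with group a normal subgroup $N$ of $\pi_1(Q)$ such that
$\pi_1(Q)/N\simeq G$.
\end{itemize}

\section{Gradings of a monomial algebra}

Fix a grading of $A$ by a group $G$. The aim of this section is to find an
automorphism of $A$ which takes every arrow to a homogeneous element.

Let $R$ be the ideal generated by the arrows, so that $R^n$ is spanned by the
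paths of length at least $n$. As $Q$ has no oriented cycle,
$R=\bigoplus_{x\neq y}e_yAe_x$. Therefore $R$ and its powers are graded.

Let $\alpha\colon x\to y$ be an arrow. As $Q$ has no multiple arrows, the graded
space $e_yAe_x/e_yR^2e_x$ is a line spanned by the class of $\alpha$. It is
therefore concentrated in one degree $d(\alpha)\in G$. The \textbf{leading
component} of $\alpha$ is its homogeneous component $\alpha'\in e_yAe_x$ of
degree $d(\alpha)$. It satisfies $\alpha'-\alpha\in R^2$.

For a path $u=\alpha_n\cdots\alpha_1$ of $Q$, set
$u'=\alpha_n'\cdots\alpha_1'\in A$, with the convention $e_x'=e_x$. Then
\begin{equation}\label{lead}
u'\ \text{is homogeneous}\qquad\text{and}\qquad u'-u\in R^{|u|+1}.
\end{equation}

\begin{lem}\label{key}
Let $v\alpha u$ be a path of $Q$, where $\alpha\colon x\to y$ is an arrow and
$u,v$ are paths, possibly trivial. If $v\alpha u=0$ in $A$, then $v\alpha'u=0$.
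\end{lem}

\begin{proof}
Consider the graded subspace
\[
J=R^{|v|+1}e_yA+Ae_xR^{|u|+1}.
\]
For every $f\in e_yAe_x$, it follows from \eqref{lead} that
\[
v'fu'-vfu=(v'-v)fu'+vf(u'-u)\in J.
\]
Taking $f=\alpha$ gives $v'\alpha u'\in J$. Since $u'$ and $v'$ are homogeneous
and $G$ is a group, $v'\alpha'u'$ is a homogeneous component of $v'\alpha u'$,
so it also lies in $J$. Taking $f=\alpha'$ now gives $v\alpha'u\in J$.

A path of $Q$ visits each vertex at most once. The space $J$ is spanned by paths
which have more than $|v|$ arrows after $y$ or more than $|u|$ arrows before
$x$. But $v\alpha'u$ is a linear combination of paths which have exactly $|v|$
arrows after $y$ and exactly $|u|$ arrows before $x$. These two sets of paths
are disjoint, and the nonzero paths form a basis of $A$. Hence $v\alpha'u=0$.
\end{proof}

We can now replace all the arrows, one after the other.

\begin{prop}\label{auto}
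There is an automorphism $\varphi$ of $A$ such that $\varphi(e_x)=e_x$ for every
vertex $x$ and $\varphi(\alpha)=\alpha'$ for every arrow $\alpha$.
\end{prop}

\begin{proof}
Let $\alpha_n\cdots\alpha_1$ be a path in $I_0$. We show by induction on $i$
that
\[
\alpha_n\cdots\alpha_{i+1}\,\alpha_i'\cdots\alpha_1'=0
\qquad(0\leqslant i\leqslant n).
\]
This is clear for $i=0$. For $i\geqslant1$, set $v=\alpha_n\cdots\alpha_{i+1}$
and write $\alpha_{i-1}'\cdots\alpha_1'=\sum_j\lambda_ju_j$, where
$\lambda_j\in k^*$ and the $u_j$ are distinct paths ending at the source of
$\alpha_i$ (empty products are trivial paths). The induction hypothesis reads
$\sum_j\lambda_j\,v\alpha_iu_j=0$. The paths $v\alpha_iu_j$ are distinct, so
each of them is zero in $A$. Lemma~\ref{key} gives $v\alpha_i'u_j=0$ for all
$j$. Hence $\sum_j\lambda_j\,v\alpha_i'u_j=0$, which completes the induction.

By the case $i=n$, the algebra morphism $kQ\to A$, $u\mapsto u'$, induces an
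endomorphism $\varphi$ of $A$. By \eqref{lead}, $\varphi-\mathrm{id}$ maps $R^m$
into $R^{m+1}$ for all $m\geqslant0$. So $\varphi-\mathrm{id}$ is nilpotent and
$\varphi$ is invertible.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Give $A$ the $G$-grading defined by $F$ in Section~1, and let $\varphi$ be the
automorphism of Proposition~\ref{auto}. Let $Q'$ be the quiver with set of
vertices $\cC_0$ and with one arrow
\[
(\alpha,h)\colon\ h\,d(\alpha)\,\tilde x\longrightarrow h\tilde y
\]
for each arrow $\alpha\colon x\to y$ of $Q$ and each $h\in G$. The action of $G$
on $\cC_0$ extends to $Q'$ by $g(\alpha,h)=(\alpha,gh)$. The morphism
$q\colon Q'\to Q$ given by $h\tilde x\mapsto x$ and $(\alpha,h)\mapsto\alpha$ is
then a Galois covering with group $G$. Set $\cC'=kQ'/q^*I_0$.

We first identify $\cC'$ with $\cC$. By \eqref{lift}, there is a unique morphism
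$h\,d(\alpha)\,\tilde x\to h\tilde y$ in $\cC$ whose image under $F$ is
$\alpha'=\varphi(\alpha)$. Sending $(\alpha,h)$ to this morphism defines a
functor $\theta\colon kQ'\to\cC$, equal to the identity on objects, such that
$F\theta(w)=\varphi(q(w))$ for every path $w$. Since $F$ is faithful, $\theta$
vanishes on $q^*I_0$. So it induces a functor
\[
\bar\theta\colon\cC'\to\cC\qquad\text{with}\qquad F\bar\theta=\varphi\bar q.
\]
Both $F$ and $\varphi\bar q$ satisfy \eqref{cov}. Therefore, for all objects
$a,b$, the map $\bigoplus_g\cC'(ga,b)\to\bigoplus_g\cC(ga,b)$ induced by
$\bar\theta$ is bijective. This map respects the summands, so $\bar\theta$ is an
isomorphism of categories.

In particular $Q'$ is connected, because $\cC$ is. By $(\ast)$, we have $\pi=qp$
for a Galois covering $p\colon\widetilde Q\to Q'$ with group
$N\vartriangleleft\pi_1(Q)$ such that $\pi_1(Q)/N\simeq G$. Since
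$\pi^*I_0=p^*(q^*I_0)$, the functor \eqref{linear} is a Galois covering
$\bar p\colon\widehat{\cC}\to\cC'$ with group $N$. Hence
$P=\bar\theta\bar p\colon\widehat{\cC}\to\cC$ is a Galois covering with group
$N$, and
\[
FP=F\bar\theta\bar p=\varphi\bar q\bar p=\varphi\bar\pi.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{bogdanic}
D.~Bogdanic.
Graded tame blocks of group algebras.
arXiv:1001.1643, 2010.

\bibitem{bongartz_gabriel}
K.~Bongartz and P.~Gabriel.
Covering spaces in representation-theory.
\emph{Invent. Math.}, 65:331--378, 1982.

\bibitem{cibils_marcos}
C.~Cibils and E.~N.~Marcos.
Skew category, Galois covering and smash product of a $k$-category.
\emph{Proc. Amer. Math. Soc.}, 134:39--50, 2006.

\bibitem{crs}
C.~Cibils, M.~J.~Redondo and A.~Solotar.
On universal gradings, versal gradings and Schurian generated categories.
\emph{J. Noncommut. Geom.}, 8:1101--1122, 2014.

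\bibitem{gabriel}
P.~Gabriel.
The universal cover of a representation-finite algebra.
In \emph{Representations of algebras (Puebla, 1980)}, Lecture Notes in Math.
903, pages 68--105. Springer, 1981.

\bibitem{green}
E.~L.~Green.
Graphs with relations, coverings and group-graded algebras.
\emph{Trans. Amer. Math. Soc.}, 279:297--310, 1983.

\bibitem{hatcher}
A.~Hatcher.
\emph{Algebraic topology}.
Cambridge University Press, 2002.

\bibitem{lemeur_bypass}
P.~Le~Meur.
The universal cover of an algebra without double bypass.
\emph{J. Algebra}, 312:330--353, 2007.

\bibitem{lemeur}
P.~Le~Meur.
The universal cover of a monomial triangular algebra without multiple arrows.
arXiv:math/0701282, 2007.

\bibitem{mvdlp}
R.~Mart\'inez-Villa and J.~A.~de~la~Pe\~na.
The universal cover of a quiver with relations.
\emph{J. Pure Appl. Algebra}, 30:277--292, 1983.

\bibitem{riedtmann}
C.~Riedtmann.
Algebren, Darstellungsk\"ocher, \"Uberlagerungen und zur\"uck.
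\emph{Comment. Math. Helv.}, 55:199--224, 1980.

\bibitem{xing}
B.~Xing.
How defining relations control arrow counts under derived equivalence.
arXiv:2612.01520, 2026.

\end{thebibliography}

\end{document}
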